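# Mal'tsev maps into hereditarily normal spaces: a common extension of the theorems of Buzyakova and Katětov

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buzyakova proved that compact subspaces of hereditarily normal topological groups are metrizable. We prove that a compact subspace $K$ of a hereditarily normal space $Z$ is metrizable whenever there is a separately continuous map $\mu\colon K^3\to Z$ with $\mu(x,y,y)=\mu(y,y,x)=x$. Hereditary normality can be weakened to hereditary property wD. In particular, a compact subset $K$ of an arbitrary topological group is metrizable if $KK^{-1}K$ is hereditarily normal. This contains both Buzyakova's theorem and Katětov's cube theorem. We also extend Buzyakova's theorem to paratopological groups, determine the compact subspaces of hereditarily wD semitopological groups, and answer a question of Buzyakova and Vural on stationary sets.

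## 1. Introduction

All spaces are Tychonoff. A group with a topology is *semitopological* if multiplication is separately continuous, and *quasitopological* if in addition inversion is continuous. It is *paratopological* if multiplication is jointly continuous.

### Previous results

Katětov [Ka] proved that a compact space $K$ is metrizable if $K^3$ is hereditarily normal. Normality was later replaced by countable paracompactness [Ze], and then by paranormality [Ko, Bo], which is weaker than both. A space is *paranormal* if every countable discrete family of closed sets expands to a locally finite family of open sets.

Using Katětov's argument, Buzyakova [Bu] proved that **every compact subspace of a hereditarily normal topological group is metrizable**. She also proved that such a group has a $G_\delta$-diagonal if it contains an infinite compact set. Dikranjan, Impieri and Toller [DIT] obtained metrization theorems for hereditarily normal groups with compactness-like properties.

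For weaker algebraic structures, the best results I know are the following.

* Compact spaces with a continuous Mal'tsev operation are Dugundji (Uspenskij [Us]), so they are metrizable if hereditarily normal. This requires the operation to map $K^3$ into $K$.
* Monotonically normal paratopological groups are hereditarily paracompact (Buzyakova and Vural [BV]). Hence their compact subspaces have countable tightness [LR, Theorem 4.5].
* Compact subspaces of a semitopological group that is a generalized ordered space are metrizable (Lipin and Reznichenko [LR], 2026).
* Under GCH, a hereditarily normal paratopological group contains no copy of a stationary subset of a regular uncountable cardinal [BV, Theorem 2.5]. Buzyakova and Vural ask whether this holds in ZFC.

Recall that generalized ordered spaces are monotonically normal, and monotonically normal spaces are hereditarily normal.

### New results

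Let $X$ be a subspace of $Z$. A *Mal'tsev map* is a map $\mu\colon X^3\to Z$ such that
$$\mu(x,y,y)=\mu(y,y,x)=x\qquad(x,y\in X).$$
If $Z=X$, it is a *Mal'tsev operation*.

A space has *property wD* (see [Va]) if every infinite closed discrete subset contains distinct points $d_n$, $n\in\omega$, with open neighbourhoods $U_n$ such that the indexed family $(U_n)$ is locally finite. In regular spaces this is equivalent to the usual definition, with "discrete" in place of "locally finite". Paranormal spaces have wD, hence so do normal spaces and countably paracompact spaces. A space is *hereditarily wD* if all its subspaces have wD.

**Theorem A.** *Let $X$ be a subspace of a hereditarily wD space $Z$, and suppose there is a separately continuous Mal'tsev map $X^3\to Z$.*

1. *If $X$ is compact, then $X$ is metrizable.*
2. *If $X$ is a Lindelöf $\Sigma$-space, then $X$ has a countable network.*
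3. *If $X$ is countably compact and every infinite closed subset of $X$ contains an infinite compact set, then $X$ is compact and metrizable. This applies in particular to sequentially compact $X$.*

**Corollary 1.1.**

1. *A compact subset $K$ of a topological or quasitopological group is metrizable if the subspace $KK^{-1}K$ is hereditarily normal, or merely hereditarily wD.*
2. *In a hereditarily wD space with a separately continuous Mal'tsev operation, every compact subspace is metrizable. This covers hereditarily normal rectifiable spaces and hereditarily normal retracts of topological groups.*

*Proof.* For (1), take $Z=KK^{-1}K$ and $\mu(x,y,z)=xy^{-1}z$. For (2), restrict the operation to the cube of the compact subspace. ∎

Theorem A thus improves Buzyakova's theorem in three ways. The separation hypothesis is imposed only on $\mu(K^3)$. The group is replaced by one separately continuous map, which need not be defined beyond $K^3$. Normality is replaced by wD.

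Corollary 1.1(1) also contains the cube theorems above for compact spaces. Suppose $K^3$ is hereditarily paranormal. Embed $K$ in a power of $\mathbb R$, and consider the perfect surjection $\mu\colon K^3\to K-K+K$. Let $\{d_n:n\in\omega\}$ be an infinite closed discrete subset of a subspace $Y$ of the image. Expand the fibres $\mu^{-1}(d_n)$ to a locally finite open family $(V_n)$ in $\mu^{-1}(Y)$. Then $U_n=Y\setminus\mu(\mu^{-1}(Y)\setminus V_n)$ is an open neighbourhood of $d_n$ contained in $\mu(V_n)$. Perfect maps preserve local finiteness, so $Y$ has wD. Hence $K$ is metrizable.

The next theorem covers groups in which inversion need not be continuous.

**Theorem B.** *Let $G$ be a hereditarily wD semitopological group containing an infinite compact set.*

1. *Every point of $G$ is a $G_\delta$-set. Hence compact subspaces of $G$ are first countable.*
2. *If $G$ is paratopological, quasitopological, or monotonically normal, then every countably compact subspace of $G$ is compact and metrizable.*

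*In particular, all compact subspaces of hereditarily normal paratopological groups, and of monotonically normal semitopological groups, are metrizable.*

The third theorem answers the question of Buzyakova and Vural.

**Theorem C.** *Let $S$ be a stationary subset of a regular uncountable cardinal, embedded in a hereditarily normal space $Z$. Then $Z$ is not a paratopological group, and there is no separately continuous Mal'tsev map $S^3\to Z$.*

All three theorems are proved in ZFC. Section 6 gives sharpness results. In particular, $KK^{-1}K$ cannot be replaced by $KK^{-1}$, and Theorem B(1) describes the compact subspaces exactly.

**Sources of ideas.** The Claim in Lemma 2.2, and Lemma 5.1, adapt Katětov's argument. Combining that argument with Shapirovskii's points of countable $\pi$-character is Buzyakova's idea. The closing-off argument in Section 3 is modelled on the Tkachenko–Uspenskij proofs of $\omega$-cellularity for groups and Mal'tsev spaces; see [Us] and, for separately continuous operations, [Re]. The monotonically normal case of Theorem B adapts the argument of [HLZ] that $X$ is stratifiable when $X\times(\omega+1)$ is monotonically normal.

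## 2. A fixed point lemma

A *$\pi$-base at $p$* is a family of nonempty open sets such that every neighbourhood of $p$ contains one of them. We use Shapirovskii's theorem ([Sh]; see [Ju, 3.18]):

> A nonempty compact space in which no point has a countable $\pi$-base maps continuously onto $[0,1]^{\omega_1}$.

**Lemma 2.1.** *Every nonempty compact hereditarily wD space has a point with a countable $\pi$-base.*

*Proof.* Otherwise the space maps onto $Q=[0,1]^{\omega_1}$. So some closed subspace $L$ admits an irreducible continuous surjection $f\colon L\to Q$. Take distinct points $y_n\in Q\setminus\{y\}$ converging to a point $y$, and choose $x_n\in f^{-1}(y_n)$.

The set $\{x_n:n\in\omega\}$ is closed and discrete in the open subspace $Y=L\setminus f^{-1}(y)$. After passing to a subsequence, we find open sets $U_n\subset Y$ with $x_n\in U_n$ that form a locally finite family in $Y$. By irreducibility, the open set $V_n=Q\setminus f(L\setminus U_n)$ is nonempty. Also $V_n\subset f(U_n)$.

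Let $W$ be an open neighbourhood of $y$. The compact set $L\setminus f^{-1}(W)\subset Y$ misses some $U_n$, and then $V_n\subset W$. So $(V_n)$ is a countable $\pi$-base at $y$.

This is impossible. Choose a nonempty basic open box in each $V_n$, and a coordinate restricted by none of these boxes. A proper neighbourhood of $y$ depending only on that coordinate contains no $V_n$. ∎

Let $\mathcal F$ be a filter on a set $T$. "For almost all $t$" means "for all $t$ in some member of $\mathcal F$". For $L\subset Z$, a family of continuous maps $h_t\colon L\to Z$, $t\in T$, *tends to the identity* if, for each $a\in L$ and each neighbourhood $U$ of $a$ in $Z$, we have $h_t(a)\in U$ for almost all $t$.

**Lemma 2.2.** *Let $L$ be an infinite compact subspace of a hereditarily wD space $Z$. Suppose that continuous maps $h_t\colon L\to Z$ tend to the identity along a filter closed under countable intersections. Then there is $p\in L$ such that $h_t(p)=p$ for almost all $t$.*

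*Proof.* For $D\subset L$, let $D'$ be the set of accumulation points of $D$. It is a compact subset of $L$.

**Claim.** *If $D\subset L$ is an infinite discrete subspace, then there is $p\in D'$ such that $h_t(p)\in D'$ for almost all $t$.*

The set $D$ is closed and discrete in the open subspace $Y=Z\setminus D'$. Choose distinct $d_n\in D$ and open sets $U_n\subset Y$ with $d_n\in U_n$ that form a locally finite family in $Y$. Let $p\in D'$ be an accumulation point of $\{d_n:n\in\omega\}$.

For almost all $t$, we have $h_t(d_n)\in U_n$ for all $n$ simultaneously. For such $t$, continuity of $h_t$ shows that every neighbourhood of $h_t(p)$ meets $U_n$ for infinitely many $n$. Hence $h_t(p)\notin Y$. This proves the Claim.

If $L$ contains a nontrivial convergent sequence, apply the Claim with $D'$ a singleton, and we are done.

Assume that $L$ contains no such sequence. Then the nonempty compact space $L'$ has no isolated points. Indeed, a point $q$ isolated in $L'$ would have an infinite compact neighbourhood $V$ in $L$ with $V\cap L'=\{q\}$. Every sequence of distinct points of $V$ would converge to $q$.

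By Lemma 2.1, some $p\in L'$ has a countable $\pi$-base $(P_n)$ in $L'$. Each $P_n$ is infinite, so it contains an infinite discrete subspace. By the Claim, there is $p_n\in\overline{P_n}$ with $h_t(p_n)\in\overline{P_n}$ for almost all $t$. Therefore almost all $t$ satisfy
$$h_t(p_n)\in\overline{P_n}\quad\text{for every }n.$$

Fix such a $t$, and suppose that $h_t(p)\ne p$. Take disjoint open sets $V\ni p$ and $W\ni h_t(p)$. By regularity, some $\overline{P_n}$ lies in $V\cap h_t^{-1}(W)$. Then $h_t(p_n)\in V\cap W$, a contradiction. ∎

## 3. Proof of Theorem A

Consider the following two conditions on $X$.

**(Σ)** There are a cover $\mathcal K$ of $X$ by closed countably compact sets and a countable family $\mathcal N$ of subsets of $X$ such that, whenever $K\in\mathcal K$ and $U\supset K$ is open, some $N\in\mathcal N$ satisfies $K\subset N\subset U$.

**(C)** Every infinite closed countably compact subset of $X$ contains an infinite compact set.

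The Lindelöf $\Sigma$-spaces are the spaces satisfying (Σ) with all members of $\mathcal K$ compact. They are Lindelöf, so they satisfy (C). In cases (1) and (3) of Theorem A, condition (C) is immediate and (Σ) holds with $\mathcal K=\mathcal N=\{X\}$.

A countably compact space with a countable network is compact, and hence metrizable [En, 3.1.19]. So Theorem A follows from the next statement.

**Theorem 3.1.** *Let $X$ be a subspace of a hereditarily wD space $Z$, and let $\mu\colon X^3\to Z$ be a separately continuous Mal'tsev map. If $X$ satisfies (Σ) and (C), then $X$ has a countable network.*

*Proof.* We may assume that $X\neq\emptyset$ and that $\mathcal N$ is closed under finite intersections.

**Step 1. A set meeting every infinite compact subset.**

Let $\mathcal G$ be the set of separately continuous functions $g\colon X^2\to[0,1]$ that vanish on the diagonal. If $g_n\in\mathcal G$ for $n\in\omega$, then $\sum_n2^{-n-1}g_n\in\mathcal G$. Hence the sets $g^{-1}(0)$, $g\in\mathcal G$, form a base of a filter $\mathcal F$ on $X^2$ that is closed under countable intersections.

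The continuous maps $h_{(x,y)}(a)=\mu(a,x,y)$ tend to the identity along $\mathcal F$. To see this, let $U$ be a neighbourhood in $Z$ of a point $a\in X$. Choose a continuous $\varphi\colon Z\to[0,1]$ with $\varphi(a)=0$ and $\varphi=1$ outside $U$. Then $g(x,y)=\varphi(\mu(a,x,y))$ belongs to $\mathcal G$, and $g(x,y)=0$ implies $\mu(a,x,y)\in U$.

Let $P$ be the set of those $a\in X$ for which there is $g_a\in\mathcal G$ such that, for all $x,y\in X$,
$$g_a(x,y)=0\ \Longrightarrow\ \mu(a,x,y)=a.\tag{1}$$
Fix one such $g_a$ for each $a\in P$. By Lemma 2.2, **$P$ meets every infinite compact subset of $X$.**

**Step 2. Closing off.**

For a countable set $E\subset P$, define a continuous map into a second countable space by
$$\pi_E\colon X\to[0,1]^{E\times E},\qquad \pi_E(x)=\bigl(g_a(b,x)\bigr)_{(a,b)\in E\times E}.$$
Choose countable sets $\emptyset=D_0\subset D_1\subset\dots\subset P$ such that $\pi_{D_n}(D_{n+1}\cap N)$ is dense in $\pi_{D_n}(P\cap N)$ for every $n$ and every $N\in\mathcal N$. Put
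$$D=\bigcup_nD_n,\qquad \pi=\pi_D,\qquad C=\operatorname{cl}_XD.$$
Basic open sets of $[0,1]^{D\times D}$ depend on finitely many coordinates, so
$$\pi(D\cap N)\text{ is dense in }\pi(P\cap N)\text{ for every }N\in\mathcal N.\tag{2}$$

We claim that
$$c\in C,\quad x\in X,\quad \pi(x)=\pi(c)\quad\Longrightarrow\quad x=c.\tag{3}$$
Fix $a\in D$. The continuous functions $g_a(\cdot,x)$ and $g_a(\cdot,c)$ agree on $D$, so they agree at $c$. Thus $g_a(c,x)=g_a(c,c)=0$, and (1) gives $\mu(a,c,x)=a$.

This holds for all $a\in D$. By continuity of $\mu$ in the first variable, it also holds for $a=c$. Hence $x=\mu(c,c,x)=c$, which proves (3).

**Step 3. A countable family of sets.**

For each $x\in X$, fix $K_x\in\mathcal K$ containing $x$. Fix also a decreasing sequence $N_k(x)\in\mathcal N$ of supersets of $K_x$ such that every open set containing $K_x$ contains some $N_k(x)$.

Every sequence $(x_k)$ with $x_k\in N_k(x)$ has a cluster point in $K_x$. Otherwise, by countable compactness, $K_x$ would miss the closure of some tail $\{x_k:k\ge m\}$. The complement of that closure would contain $N_k(x)$ for all large $k$, which is absurd.

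Fix a countable base of $[0,1]^{D\times D}$. For each $x$, choose from it a decreasing local base $(B_k(x))_k$ at $\pi(x)$. Put
$$A_k(x)=N_k(x)\cap\pi^{-1}(B_k(x)),\qquad F_x=K_x\cap\pi^{-1}(\pi(x)).$$
The family $\mathcal A=\{A_k(x):x\in X,\ k\in\omega\}$ is countable. Each $F_x$ is closed and countably compact, and $x\in F_x\subset A_k(x)$.

If $x_k\in A_k(x)$ for all $k$, then $\pi(x_k)\to\pi(x)$. Consequently,
$$\text{every sequence with }x_k\in A_k(x)\text{ has a cluster point in }F_x.\tag{4}$$
Since the sets $A_k(x)$ decrease, (4) implies that
$$\text{every open set containing }F_x\text{ contains }A_k(x)\text{ for all large }k.\tag{5}$$

Next we show that $P\subset C$. Let $x\in P$. By (2), we can choose $x_k\in D\cap A_k(x)$ for every $k$. By (4), this sequence has a cluster point $c\in C\cap F_x$. By (3), $x=c\in C$.

**Step 4. The network.**

If $x\in C$, then $F_x=\{x\}$ by (3). By (5), every neighbourhood of $x$ contains some $A_k(x)$.

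Now let $x\notin C$. By (3), $F_x\cap C=\emptyset$. By (5), there is $m$ with $A_m(x)\cap C=\emptyset$.

Suppose that every $A_k(x)$ is infinite. Choose distinct points $x_k\in A_k(x)$ for $k\ge m$, and put
$$E=F_x\cup\{x_k:k\ge m\}.$$
By (5), every open set containing $F_x$ contains all but finitely many $x_k$. It follows that $E$ is countably compact and, by regularity, closed in $X$. By (C), $E$ contains an infinite compact set. But $E$ is disjoint from $C\supset P$, which contradicts Step 1.

Thus every point of $X\setminus C$ lies in a finite member of $\mathcal A$, so $X\setminus C$ is countable. Therefore $\mathcal A\cup\{\{x\}:x\in X\setminus C\}$ is a countable network for $X$. ∎

## 4. Proof of Theorem B

We write $1$ for the identity of $G$.

**Part (1).** Let $L\subset G$ be infinite and compact. The maps $h_t(a)=at$, for $a\in L$ and $t\in G$, tend to the identity along the filter $\mathcal F$ generated by the $G_\delta$-sets containing $1$. By Lemma 2.2, there is $p\in L$ with $pt=p$ for almost all $t$. Thus $\{1\}\in\mathcal F$, so $\{1\}$ is a $G_\delta$-set. By translation, so is every singleton.

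A $G_\delta$-point of a regular countably compact space has a countable local base. So all countably compact subspaces of $G$ are first countable, and hence sequentially compact.

**Part (2).** Let $X\subset G$ be countably compact. If $G$ is quasitopological, apply Theorem A(3) to $\mu(x,y,z)=xy^{-1}z$.

In the other two cases we construct open neighbourhoods $W_n(x)$ of the points $x\in G$ with the following property.

(†) *If $y\in W_n(x_n)$ for all $n$, and $x$ is a cluster point of $(x_n)$, then $x=y$.*

This suffices. The sets $\bigcup_{x\in X}(W_n(x)\cap X)^2$ are open neighbourhoods of the diagonal of $X$. If $(y,y')$ belongs to all of them, choose $x_n\in X$ with $y,y'\in W_n(x_n)$. A cluster point of $(x_n)$ equals both $y$ and $y'$. So $X$ has a $G_\delta$-diagonal. By Chaber's theorem [Ch], a countably compact space with a $G_\delta$-diagonal is compact and metrizable.

*The paratopological case.* By part (1), there are open neighbourhoods $U_n$ of $1$ with $U_{n+1}^2\subset U_n$ and $\bigcap_nU_n=\{1\}$. Put $W_n(x)=xU_n$.

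In the situation of (†), given $m$, choose $n>m$ with $x_n\in xU_{m+1}$. Then $y\in xU_{m+1}U_n\subset xU_m$. Since $m$ is arbitrary, $y=x$.

*The monotonically normal case.* Monotone normality provides, for each open $U$ and each $x\in U$, an open neighbourhood $H(x,U)$ of $x$ such that
$$H(x,U)\cap H(y,V)\ne\emptyset\ \Longrightarrow\ x\in V\text{ or }y\in U.$$
By part (1), $L$ contains a nontrivial convergent sequence. Translating it, we obtain $s_m\to1$ with all $s_m\neq1$. For $x\in G$ and $m\in\omega$, choose disjoint open sets $O_m(x)\ni x$ and $U_m(x)\ni xs_m$. Put
$$W_n(x)=\bigcap_{m\le n}\Bigl(O_m(x)\cap H\bigl(xs_m,U_m(x)\bigr)s_m^{-1}\Bigr).$$

In the situation of (†), let $V$ be an open neighbourhood of $y$. For all large $m$ we have $ys_m\in H(y,V)$. Fix such an $m$. For every $n\ge m$,
$$ys_m\in H\bigl(x_ns_m,U_m(x_n)\bigr)\quad\text{and}\quad y\notin U_m(x_n).$$
Hence $x_ns_m\in V$ for all $n\ge m$, and so $xs_m\in\overline V$. Letting $m\to\infty$ gives $x\in\overline V$. Since $V$ is arbitrary, $x=y$. ∎

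Buzyakova's PFA corollary extends as well.

**Corollary 4.1 (PFA).** *A countably compact subspace $X$ of a hereditarily normal space $Z$ is metrizable if $Z$ is a paratopological group, or if there is a separately continuous Mal'tsev map $X^3\to Z$.*

*Proof.* Under PFA, countably compact hereditarily normal spaces are sequentially compact [NSV]. In particular, $X$ is finite or contains an infinite compact set. Apply Theorem B(2) or Theorem A(3). ∎

## 5. Proof of Theorem C

Let $\kappa$ be a regular uncountable cardinal. Let $S\subset\kappa$ be stationary and embedded in a hereditarily normal space $Z$. The set $S^*$ of non-isolated points of $S$ is also stationary. Closures below are taken in $Z$.

**Lemma 5.1.** *Suppose that continuous maps $h_t\colon S\to Z$ tend to the identity along a filter closed under intersections of fewer than $\kappa$ sets. Then for each $e\in S^*$ we have $h_t(e)=e$ for almost all $t$.*

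*Proof.* Fix $\beta<e$ and put $D=S\cap(\beta,e)$. Then $|D|<\kappa$ and $e\in\overline D\setminus D$. For each $d\in D$, choose an open $W_d\ni e$ with $d\notin\overline{W_d}$. Put
$$N=\bigcap_{d\in D}W_d,\qquad B=N\setminus\overline D.$$
Then $D\cap\overline B=\emptyset=\overline D\cap B$. By hereditary normality, there is an open $U\supset D$ with $\overline U\cap B=\emptyset$.

For almost all $t$, we have both $h_t(D)\subset U$ and $h_t(e)\in N$. For these $t$, continuity gives $h_t(e)\in\overline U\cap N\subset\overline D$.

There are fewer than $\kappa$ choices of $\beta$. So for almost all $t$,
$$h_t(e)\in\bigcap_{\beta<e}\overline{S\cap(\beta,e)}.$$
This intersection is $\{e\}$, because every closed neighbourhood of $e$ contains one of the sets being intersected. ∎

**The paratopological case.** Suppose that $Z$ is a paratopological group. Apply Lemma 5.1 to $h_t(a)=at$ and the filter generated by intersections of fewer than $\kappa$ neighbourhoods of the identity $1$. It shows that $\{1\}$ belongs to this filter. By continuity of multiplication, there is a family $\mathcal U$ of fewer than $\kappa$ open neighbourhoods of $1$ such that $\bigcap_{U\in\mathcal U}U^2=\{1\}$.

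Fix $U\in\mathcal U$. For each $y\in S^*$ there is $\beta<y$ with $S\cap(\beta,y]\subset yU$. By Fodor's lemma, a single ordinal $\beta_U$ works for all $y$ in some stationary set $S_U\subset S^*$.

Choose $x\in S$ above all the $\beta_U$. The limit points of each $S_U$ form a club, so we can choose $z\in S$ with $z>x$ that is a limit point of every $S_U$.

For each $U\in\mathcal U$, there is $y\in S_U\cap(x,z)$ with $y\in zU$. Then $x\in yU\subset zU^2$. Hence $z^{-1}x=1$, which contradicts $x<z$.

**The Mal'tsev case.** Suppose that $\mu\colon S^3\to Z$ is a separately continuous Mal'tsev map. For a club $C\subset\kappa$, put
$$R_C=\{(x,y)\in(S\cap C)^2:x<y\}.$$
These sets generate a filter closed under intersections of fewer than $\kappa$ sets. We check that the maps $h_{(x,y)}(a)=\mu(a,x,y)$ tend to the identity along it.

Let $a\in S$, and let $V$ be an open neighbourhood of $a$ in $Z$. For each $y\in S^*$ we have $\mu(a,y,y)=a$. So there is $\beta<y$ with $\mu(a,x,y)\in V$ for all $x\in S\cap(\beta,y]$. By Fodor's lemma, a single $\beta$ works for all $y$ in some stationary set $S_0\subset S^*$.

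Let $C$ be the club of limit points of $S_0$ above $\beta$, and let $(x,y)\in R_C$. Then $\mu(a,x,y')\in V$ for all $y'\in S_0\cap(x,y)$. Continuity in the third variable gives $\mu(a,x,y)\in\overline V$. Since $Z$ is regular, the maps tend to the identity.

By Lemma 5.1, for each $e\in S^*$ there is a club $C_e$ such that $\mu(e,x,y)=e$ for all $(x,y)\in R_{C_e}$. The diagonal intersection
$$C^*=\{\xi<\kappa:\xi\in C_e\text{ for all }e\in S^*\cap\xi\}$$
is a club. Choose $x<y$ in $S\cap C^*$ such that $x$ is a limit point of $S^*$. Then $\mu(e,x,y)=e$ for all $e\in S^*\cap x$. Continuity in the first variable gives $\mu(x,x,y)=x$. But $\mu(x,x,y)=y$, a contradiction. ∎

## 6. Sharpness

**Lemma 6.1.** *A wD space whose points are $G_\delta$-sets is hereditarily wD. Every submetrizable space is hereditarily wD.*

*Proof.* Let $Z$ have wD and $G_\delta$ points, and let $D$ be an infinite closed discrete subset of $Y\subset Z$. If $D$ has no accumulation point in $Z$, use wD in $Z$. Otherwise $D$ has an accumulation point $p\notin Y$. Take a continuous $f\colon Z\to[0,1]$ with $f^{-1}(0)=\{p\}$, and distinct $d_n\in D$ with $f(d_n)<2^{-n}$. The sets $\{y\in Y:f(y)<2^{-n}\}$ form the required locally finite family.

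For the second assertion, it now suffices to show that a space $Z$ with a continuous metric $\rho$ has wD. Let $D\subset Z$ be infinite, closed and discrete. If $D$ has no $\rho$-accumulation point, use wD in $(Z,\rho)$. Otherwise let $p$ be such a point. Choose distinct $d_n\in D\setminus\{p\}$ with $\rho(d_n,p)<2^{-n}$, and a closed neighbourhood $V$ of $p$ in $Z$ missing $D\setminus\{p\}$. The sets $\{z:\rho(z,p)<2^{-n}\}\setminus V$ work. ∎

A topological group with $G_\delta$ points is submetrizable [AT, §3.3]. Together with Theorem B(1), this shows that our separation hypothesis is the exact one for Buzyakova's $G_\delta$-diagonal theorem.

**Corollary 6.2.** *A topological group containing an infinite compact set has a $G_\delta$-diagonal if and only if it is hereditarily wD.*

**Example 6.3 (other products do not suffice).** Let $K$ be compact, and consider it inside its free topological group. Then $KKK$ is homeomorphic to $K^3$, and $KK^{-1}$ is homeomorphic to the quotient $K^2/\Delta$ that collapses the diagonal to a point. Let $q\colon K^2\to K^2/\Delta$ be the quotient map.

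Under CH there is a nonmetrizable compact $K$ with $K^2$ hereditarily normal [GN]. Its closed image $KK^{-1}$ is then hereditarily normal.

In ZFC, let $K$ be the double arrow space, which is compact, first countable and nonmetrizable. By Lemma 6.1, $KKK$ is hereditarily wD. So is $KK^{-1}$. To see this, let $D$ be infinite, closed and discrete in $Y\subset K^2/\Delta$. Choose distinct points $u_n\in q^{-1}(D)\setminus\Delta$ converging to some $u\in K^2$. Then $q(u)\notin Y$. By first countability, there are open sets $V_n\subset K^2\setminus\Delta$ with $u_n\in V_n$ such that every neighbourhood of $u$ contains all but finitely many $V_n$. The sets $q(V_n)\cap Y$ are open and locally finite in $Y$.

Thus neither $KK^{-1}$ nor $KKK$ can replace $KK^{-1}K$ in Corollary 1.1(1).

**Remark 6.4.** The extra hypothesis in Theorem A(3) cannot be dropped in ZFC. Under CH there is a countably compact, hereditarily normal, noncompact topological group [HJ].

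Finally, "first countable" in Theorem B(1) cannot be improved.

**Theorem 6.5.** *A compact space embeds in a hereditarily wD semitopological group if and only if it is first countable.*

*Proof.* Necessity follows from Theorem B(1). Conversely, let $K$ be nonempty, compact and first countable.

*The group.* Regard the free abelian group on $K$ as the group of finitely supported functions $K\to\mathbb Z$, ordered pointwise. Let $\sigma(a)$ be the sum of the values of $a$. Give
$$S_n=\{a\ge0:\sigma(a)=n\}$$
the quotient topology induced by the sum map $K^n\to S_n$. It is compact Hausdorff, being the quotient of $K^n$ by the permutations of coordinates. For $u\ge0$, the map $s\mapsto s+u$ embeds $S_n$ in $S_{n+\sigma(u)}$.

Let $G=\ker\sigma$. For $c\ge0$, put
$$E_c=\{a\in G:a\ge-c\}=S_{\sigma(c)}-c,$$
topologized as a copy of $S_{\sigma(c)}$. These sets cover $G$. If $0\le b\le c$, then $E_b$ is a closed subspace of $E_c$. In general, $E_b\cap E_c=E_{\min(b,c)}$.

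Declare a subset of $G$ closed if its intersection with every $E_c$ is closed in $E_c$. Then $G$ is $T_1$, and each $E_c$ is a closed subspace with its given topology. A map on $G$ is continuous if and only if it is continuous on each $E_c$. For $x\in K$, the subspace $E_x=K-x$ is a copy of $K$.

Every element of $G$ has the form $u-v$ with $u,v\ge0$. Translation by it maps $E_c$ continuously into $E_{c+v}$, by $s-c\mapsto(s+u)-(c+v)$. So addition is separately continuous.

*Normality.* Let $\partial_c$ be the union of the finitely many sets $E_b$ with $0\le b\le c$ and $b\ne c$. A point $a\in G$ lies in $E_c\setminus\partial_c$ exactly when $c$ is the negative part of $a$. So the sets $E_c\setminus\partial_c$ partition $G$. We can therefore build continuous functions on $G$ by induction on $\sigma(c)$, extending at each step from $\partial_c$ to $E_c$.

Given a continuous map from a closed set $F\subset G$ to $[0,1]$, use Tietze's theorem at each step to extend from $\partial_c\cup(F\cap E_c)$ to $E_c$. This extends the map to $G$. Hence $G$ is normal, and in particular it is Tychonoff and has wD.

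*Points are $G_\delta$-sets.* We build a continuous $f\colon G\to[0,\infty)$ vanishing only at $0$. Start with $f=0$ on $E_0=\{0\}$.

Let $c\neq0$ and $n=\sigma(c)$. Since $K$ is first countable, there is a continuous $\varphi\colon K\to[0,1]$ whose zero set is the finite support of $c$. The formula
$$\theta(x_1+\dots+x_n-c)=\varphi(x_1)\cdots\varphi(x_n)$$
defines a continuous function on $E_c$ with zero set $\partial_c$. Extend $f|_{\partial_c}$ to a nonnegative continuous function on $E_c$, and add $\theta$. The result agrees with $f$ on $\partial_c$ and is positive on $E_c\setminus\partial_c$. This completes the induction.

By translation, all points of $G$ are $G_\delta$-sets. By Lemma 6.1, $G$ is hereditarily wD. ∎

One question remains open here. Compact subspaces of hereditarily *normal* semitopological groups are first countable by Theorem B, but I do not know whether they must be metrizable.
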